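\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily}\newtheorem{example}[definition]{Example:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad\hspace*{\fill}$\Box$\medskip}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hl}{\hat{\mathfrak{l}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hL}{\widehat{L}}
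\newcommand{\hH}{\widehat{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inner}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Central periodic points of linear systems\\ with arbitrary central subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Ayala and Da Silva, the central periodic points of a linear system on a connected Lie group form a bounded set exactly when the central subgroup $G^0$ is compact. We allow any $G^0$ and ask when this set is bounded modulo $G^0$. If the set is a neighborhood of the identity, this happens if and only if the adjoint bilinear system satisfies a uniform angle condition. For every system, boundedness holds and survives a small enlargement of the control range if and only if a growth exponent of the adjoint system is positive. We also characterize the homogeneous spaces and drifts for which the central periodic points are bounded for every control range.
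\end{abstract}

\textbf{Key words:} linear systems, periodic points, homogeneous spaces, control sets

\textbf{2020 Mathematics Subject Classification:} 93B05, 93C05, 22F30

\section{Introduction}

A linear system on a connected Lie group $G$ has a drift whose flow consists of automorphisms, and it is steered by invariant vector fields. The spectrum of the drift singles out a stable, a central and an unstable subgroup, $G^-$, $G^0$ and $G^+$, which govern much of the dynamics (see \cite{DS}). The system descends to $G/L$ whenever $L$ is a closed subgroup preserved by the drift. By Jouan's Equivalence Theorem \cite{J}, these quotients are the models for transitive control-affine systems whose vector fields are complete and generate a finite dimensional Lie algebra.

Ayala and Da Silva call a point \emph{central periodic} if it lies on a trajectory from $G^0$ to $G^0$. They prove in \cite[Theorem 4.1]{AD1} that the set $\Per(\Sigma_G)$ of such points is bounded if and only if $G^0$ is compact. The same compactness underlies the later results on bounded orbits \cite{AD2,AD3}, on compact chain control sets \cite{DS2} and on bounded control sets \cite{DS3}. However, $\Per(\Sigma_G)$ is a union of cosets of $G^0$. For noncompact $G^0$ it is thus unbounded for a trivial reason, and the remaining question is whether its image in $G/G^0$ is bounded. This quotient is used in \cite{ADJZ} for semisimple groups, and systems on homogeneous spaces of low dimensional groups are analyzed in \cite{ADT,DDK}. For affine systems on $\R^n$, Colonius, Santana and Setti \cite{CSS} obtain a bounded control set from an assumption of uniform hyperbolicity. We know of no earlier criterion for general groups.

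We prove two theorems, with no restriction on the connected Lie group. The first (Theorem \ref{A}) concerns a single system, for which the answer now depends on the controls. If $\Per(\Sigma_G)$ is a neighborhood of the identity, it is bounded modulo $G^0$ exactly when certain subspaces moved by the adjoint bilinear system keep a uniform angle. Moreover, two diagonal blocks of that bilinear system define an exponent $\gamma$. In the same situation $\gamma>0$ gives boundedness and $\gamma<0$ excludes it, while both behaviors occur at $\gamma=0$. With no hypothesis at all, $\gamma>0$ is equivalent to boundedness for some neighborhood of the control range.

The second (Theorem \ref{B}) concerns an arbitrary homogeneous space $G/L$, with $L$ possibly disconnected. Let $N$ be the nilradical of $G$. The central periodic points are bounded for every system with a given drift if and only if three conditions hold: the $G^0$-orbit of the origin is bounded, $G/\cl(NL)$ is compact, and $L$ has only eigenvalues of modulus one on an explicit quotient of the Lie algebra of $N$. The theorem of \cite{AD1} is the case $L=\{e\}$. For a single system on a general $G/L$ we obtain only a sufficient condition (Proposition \ref{bound}).

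Section 2 fixes the setting and describes a Gauss decomposition adapted to the drift. Section 3 relates this decomposition to the dynamics on $G/G^0$. Section 4 reduces a general homogeneous space to a tower of affine spaces. The two theorems are stated and proved in Section 5, which ends with consequences for control sets and with examples.

\subsection*{Notations}

Throughout, $G$ is a connected Lie group with identity $e$ and Lie algebra $\fg=T_eG$, and $\ad$ is the differential of $\Ad$. Lie algebras carry fixed Euclidean norms, and $B_\rho\subset\fg$ is the closed ball of radius $\rho$ about $0$. \emph{Bounded} means relatively compact. The origin $eL$ of a homogeneous space $G/L$ is written $o$. A group acting linearly is \emph{distal} if all eigenvalues of all its elements have modulus one. The letters $C,c$ denote positive constants that may change from line to line.

\section{Preliminaries}

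\subsection{Decompositions induced by the drift}

Let $\XC$ be a linear vector field, that is, one whose flow $\varphi_t$ is a one-parameter group of automorphisms of $G$. Then $(d\varphi_t)_e=\rme^{t\DC}$ for a derivation $\DC$. Let $\fg_\nu$ be the sum of the real generalized eigenspaces of $\DC$ for the eigenvalues with real part $\nu$. We have $[\fg_\nu,\fg_{\nu'}]\subset\fg_{\nu+\nu'}$, and we call $\nu$ the \emph{degree}. The parts of positive, zero and negative degree are subalgebras $\fg^+$, $\fg^0$ and $\fg^-$. Put $\fg^{\pm,0}=\fg^\pm\oplus\fg^0$, and let $G^\pm,G^0,G^{\pm,0}$ be the corresponding connected subgroups.

By \cite[Proposition 2.9]{DS}, these subgroups are closed and $\varphi$-invariant, $G^{\pm,0}=G^\pm G^0$, and $G^{\pm,0}\cap G^\mp=\{e\}$. The groups $G^\pm$ are nilpotent and normalized by $G^0$. Since $\varphi_{\mp t}$ contracts $G^\pm$, the maps $\exp:\fg^\pm\to G^\pm$ are diffeomorphisms. It follows that
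\begin{equation}\label{proper}
Z\in\fg^\pm\mapsto\exp(Z)G^0\in G/G^0\quad\mbox{ are proper maps.}
\end{equation}

Let $\hG=G\rtimes\R$, with product $(g,t)(g',t')=(g\varphi_t(g'),t+t')$, and let $\tau:\hG\to\R$ be the projection. Its Lie algebra is $\hg=\fg\oplus\R X$, where $\exp tX=(e,t)$ and $[X,Y]=\DC Y$. We give $X$ degree zero. For a $\varphi$-invariant subgroup $H$ with Lie algebra $\fh$, we write $\hH=H\rtimes\R$ and $\hat\fh=\fh\oplus\R X$. Thus $\hg=\fg^-\oplus\hg^0\oplus\fg^+$, with projections $\pi^\pm:\hg\to\fg^\pm$.

\subsection{The open cell}

The product map $G^-\times\hG^0\times G^+\to\hG$ is injective and a local diffeomorphism. Hence it is a diffeomorphism onto the open set $\BC=\hG^{-,0}\hG^{+,0}$. We denote the three factors of $s\in\BC$ by $\ba(s),\bz(s),\bb(s)$. An expression such as $s=azb$ will always mean this decomposition.

For $s\in\hG$ define
$$A^+(s)=\pi^+\Ad(s)|_{\fg^+},\qquad A^-(s)=\pi^-\Ad(s)^{-1}|_{\fg^-},\qquad\delta(s)=\det A^+(s).$$
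The group $\hG^{\pm,0}$ preserves both $\fg^\pm$ and $\hg^{\pm,0}$. Therefore, for $p\in\hG^{-,0}$ and $q\in\hG^{+,0}$,
\begin{equation}\label{mult}
A^+(psq)=A^+(p)A^+(s)A^+(q),\qquad A^-(psq)=A^-(q)A^-(s)A^-(p).
\end{equation}
In particular, $A^\pm$ are invertible on $\BC$. Also, $\delta=1$ on $G^\pm$ and $\delta>0$ on $\BC$.

\begin{lemma}\label{cell}
\begin{itemize}
\item[1.] $\BC$ is a connected component of $\{\delta\neq0\}$. Along a piecewise smooth curve $s(t)$ in $\BC$, the factor $b=\bb(s)$ satisfies
\begin{equation}\label{ode}
b^{-1}\dot b=A^+(s)^{-1}\pi^+(\dot ss^{-1}).
\end{equation}
\item[2.] Let $s=azb$ and $s'=a'z'b'$. Then $s's\in\BC$ if and only if $b'a\in\BC$, and in this case
\begin{equation}\label{two}
\delta(s's)=\delta(s')\,\delta(b'a)\,\delta(s),\qquad s\,\bb(s's)^{-1}=a\,\bb(b'a)^{-1}z.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $s(t)$ be a piecewise smooth curve in $\{\delta\ne0\}$ with $s(0)\in\BC$. Let $b(t)\in G^+$ solve (\ref{ode}) with $b(0)=\bb(s(0))$. The curve $p=sb^{-1}$ starts in $\hG^{-,0}$, and
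$$\dot pp^{-1}=\dot ss^{-1}-\Ad(s)(b^{-1}\dot b)\in\ker\pi^+=\hg^{-,0}.$$
So $p$ stays in $\hG^{-,0}$, which means that $s(t)\in\BC$ and $\bb(s(t))=b(t)$.

2. The equivalence and the first formula follow from $s's=(a'z')(b'a)(zb)$ and (\ref{mult}). The same expression gives $\bb(s's)=z^{-1}\bb(b'a)zb$, and hence the second formula.
\end{proof}

\subsection{Linear systems}

A \emph{linear system} with drift $\XC$ is a family of equations
$$\dot g=\XC(g)+\sum_{j=1}^mu_j(t)Y^j(g).\eqno(\Sigma_G)$$
Here the $Y^j\in\fg$ act as right-invariant fields, and $u$ is piecewise constant with values in a compact convex neighborhood $\Omega$ of $0\in\R^m$. Inversion in $G$ turns this into the left-invariant convention of \cite{AD1}. Given the drift, the trajectories depend only on the \emph{range} $\Delta=\{\sum u_jY^j:u\in\Omega\}\subset\fg$. We write $\Sigma^\varepsilon_G$ for the system with range $\Delta+B_\varepsilon$.

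Let $L$ be a closed $\varphi$-invariant subgroup. The group $\hG$ acts on $G/L=\hG/\hL$ by $(g,t)\,xL=g\varphi_t(x)L$. The trajectories of the induced system $\Sigma_{G/L}$ are the curves $s(t)x$, where
$$\dot ss^{-1}=X+Y(t),\qquad s(0)=e,\qquad Y(t)\in\Delta.$$
The elements $s(t)$ with $t\geq0$ form a connected semigroup $\SC=\SC(\Delta)$. We use subscripts to restrict the value of $\tau$, as in $\SC_T$, $\SC_{\le T}$ and $\SC_{>0}$. Each $\SC_{\le T}$ is bounded. Note that $\Ad(s(t))$ is the fundamental solution of the \emph{adjoint bilinear system} $\dot Z=\ad(X+Y(t))Z$ on $\hg$, which on $\fg$ reads $\dot Z=(\DC+\ad Y(t))Z$.

Reversing time replaces $(X,\tau,\Delta,\SC)$ by $(-X,-\tau,-\Delta,\SC^{-1})$. It exchanges $G^+$ with $G^-$ and $A^+$ with $A^-$. We often use this symmetry.

\begin{definition}
Following \cite{AD1}, the set of $F$-periodic points of a subset $F\subset G/L$ is
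$$\Per(F)=\Per(F;\Sigma_{G/L})=\SC_{>0}F\cap(\SC_{>0})^{-1}F.$$
The set of central periodic points is $\Per(\Sigma_{G/L})=\Per(G^0o)$.
\end{definition}

Clearly $G^0o\subset\Per(\Sigma_{G/L})$ and $\Per(\Per(F))\subset\Per(F)$. Moreover, $\Per(\Sigma_G)$ is the preimage of $\Per(\Sigma_{G/G^0})$. When the latter set is bounded, we say that $\Per(\Sigma_G)$ is \emph{bounded modulo $G^0$}.

\begin{lemma}\label{full}
For $\varepsilon>0$, the set $\Per(\Sigma_G^\varepsilon)$ is a neighborhood of $e$. Every compact subset of $\{\tau>0\}$ lies in $\SC(B_\rho)$ for some $\rho$.
\end{lemma}

\begin{proof}
The set $\{t(X+Y):t>0,\ |Y|<\varepsilon\}$ is open in $\hg$. So $\exp tX\in\inner\SC(B_\varepsilon)$ for small $t>0$, which gives the first claim.

Each point of $\{\tau>0\}$ is the end of a smooth curve from $e$ along which $\dot\tau=1$. Approximating its right derivative by step functions shows that $\bigcup_\rho\SC(B_\rho)$ is dense in $\{\tau>0\}$. Given $g$ with $\tau(g)>0$, take a nonempty open set $U\subset\SC(B_1)$ on which $\tau<\tau(g)$. Then $U^{-1}g$ meets $\SC(B_\rho)$ for some $\rho\geq1$, so $g\in\inner\SC(B_\rho)$. The second claim follows by compactness.
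\end{proof}

\section{The quotient by the central subgroup}

In this section we fix a linear system and compare its behavior on $G/G^0$ with two properties of its adjoint bilinear system.

\begin{definition}\label{gamma}
The system is \emph{transversal} if the angles
$$\angle\bigl(\Ad(s)\fg^+,\ \Ad(s')^{-1}\hg^{-,0}\bigr)\quad\mbox{ and }\quad\angle\bigl(\Ad(s)\hg^{+,0},\ \Ad(s')^{-1}\fg^-\bigr),\qquad s,s'\in\SC,$$
have a positive lower bound. Its \emph{exponent} $\gamma\in[-\infty,+\infty]$ is the supremum of the $\lambda\in\R$ for which there is a $C$ such that $A^+(s)$ and $A^-(s)$ are invertible and
$$\|A^\pm(s)^{-1}\|\le C\rme^{-\lambda\tau(s)}\quad\mbox{ for all }s\in\SC.$$
\end{definition}

Here the angle between two subspaces is the least angle between their nonzero vectors, and a condition involving a zero subspace is void. When $\SC\subset\BC$, we put $K^-=\cl\ba(\SC)$ and $K^+=\cl\bb(\SC)$. If both are compact, (\ref{mult}) shows that, for $s=azb\in\SC$ and up to uniformly bounded factors,
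\begin{equation}\label{middle}
\|A^-(s)^{-1}\|\asymp\|\Ad(z)|_{\fg^-}\|,\qquad\|A^+(s)^{-1}\|\asymp\|\Ad(z)^{-1}|_{\fg^+}\|.
\end{equation}

\begin{lemma}\label{trans}
The system is transversal if and only if $\SC\subset\BC$, the sets $K^\pm$ are compact, and $\delta$ has no zero on $K^+K^-$. In that case $K^+K^-\subset\BC$.
\end{lemma}

\begin{proof}
If $\SC\subset\BC$, Lemma \ref{cell} gives $K^+K^-\subset\cl\BC$. So $K^+K^-\subset\BC$ as soon as $\delta$ has no zero on it. For $s=azb$ and $s'=a'z'b'$, the four subspaces in Definition \ref{gamma} do not change when $(s,s')$ is replaced by $(a,b')$. The two angles are positive exactly when $A^+(b'a)$ and $A^-(b'a)$ are invertible. Hence the stated conditions imply transversality, by compactness.

Conversely, assume transversality. Taking $s'=e$ shows that $\delta\neq0$ on the connected set $\SC$, so $\SC\subset\BC$. Taking $s=e$ shows that the projections $\Ad(b)^{-1}\pi^+\Ad(b)$, with $b=\exp Z\in\bb(\SC)$, are uniformly bounded. Such a projection sends $X$ to
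$$X-\Ad(b)^{-1}X=-\DC Z+\tfrac12[Z,\DC Z]-\cdots.$$
The component of degree $\nu$ of this vector is $-\DC Z_\nu$ plus a polynomial in the components of $Z$ of lower degree. By induction on the degree, $Z$ is bounded. So $K^+$ is compact, and by symmetry so is $K^-$. The lower bound for the angles passes to all $(a,b')\in K^-\times K^+$, whence $\delta(b'a)\ne0$.
\end{proof}

Transversality bounds the central periodic points on all homogeneous spaces at once.

\begin{proposition}\label{bound}
If the system is transversal, there is a compact set $K\subset G$ such that, for every closed $\varphi$-invariant subgroup $L$,
$$G^0o\subset\Per(\Sigma_{G/L})\subset KG^0o.$$
In particular, $\Per(\Sigma_{G/L})$ is then bounded if and only if $G^0o$ is bounded.
\end{proposition}

\begin{proof}
The set $K=K^-\,\bb(K^+K^-)^{-1}$ is compact by Lemma \ref{trans}. Let $x=sx_1$ and $s'x=x_2$, where $s,s'\in\SC$ and $x_i=g_io$ with $g_i\in G^0$. Write $s's=azb$. It suffices to show that $bx_1=x_1$, since (\ref{two}) then gives $x=sb^{-1}x_1\in K\hG^0o=KG^0o$.

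Extend the grading to $\Lambda^d\hg$, where $d=\dim\hl$. The group $\hG^0$ preserves degrees, while $\fg^+$ raises them and $\fg^-$ lowers them. The subalgebra $\hl$ is $\ad X$-invariant, hence graded. So the isotropy algebras $\Ad(g_i)\hl$ of the points $x_i$ are represented by vectors $\xi_i\in\Lambda^d\hg$ that are homogeneous of the same degree $\nu$.

Since $bx_1=z^{-1}a^{-1}x_2$, the vector $b\xi_1$ is a multiple of $z^{-1}a^{-1}\xi_2$, which has no component of degree greater than $\nu$. Therefore $b\xi_1=\xi_1$. Write $g_1^{-1}bg_1=\exp Z$ with $Z\in\fg^+$. As $Z$ acts nilpotently, it normalizes $\hl$. Thus $\DC Z\in\fl\cap\fg^+$, and so $Z\in\fl$ because $\DC$ is invertible on $\fg^+$ and preserves $\fl$. This proves that $bx_1=x_1$.
\end{proof}

The next result derives a uniform angle from a growth estimate alone. It is analogous to the characterization of dominated splittings by Bochi and Gourmelon \cite{BG}, with diagonal blocks in place of singular values.

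\begin{proposition}\label{growth}
If $\gamma>0$, the system is transversal.
\end{proposition}

\begin{proof}
Fix $0<\lambda<\gamma$. Then $|\delta|\geq c$ on the connected semigroup $\cl\SC$, so $\cl\SC\subset\BC$ and $\delta\ge c$ there. Along any trajectory, (\ref{ode}) gives $|b^{-1}\dot b|\le C\rme^{-\lambda t}$. Give $G^+$ a left-invariant and $G^-$ a right-invariant Riemannian distance. By integration, symmetry and continuity,
\begin{equation}\label{cauchy}
d\bigl(\bb(s's),\bb(s)\bigr)\le C\rme^{-\lambda\tau(s)},\qquad d\bigl(\ba(ss'),\ba(s)\bigr)\le C\rme^{-\lambda\tau(s)},\qquad s,s'\in\cl\SC.
\end{equation}
Taking $s=e$ shows that $K^\pm$ are compact. It remains to prove that $\delta$ has no zero on $K^+K^-$.

For $\omega$ in the compact space $(\cl\SC_1)^\Z$ and $i<j$, put $s_{j,i}=\omega_{j-1}\cdots\omega_i$. By (\ref{cauchy}), the limits
$$b_i=\lim_{j\to+\infty}\bb(s_{j,i}),\qquad a_i=\lim_{k\to-\infty}\ba(s_{i,k})$$
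exist uniformly in $\omega$, so they are continuous in $\omega$. Since $\bb(\exp(tX)s)=\bb(s)$ and $\ba(s\exp tX)=\ba(s)$, extending controls by zero shows that $(b_0,a_0)$ takes every value in $\bb(\SC)\times\ba(\SC)$. By compactness it takes every value in $K^+\times K^-$.

Suppose that $\delta(b_0a_0)=0$ for some $\omega$. We have $\omega_i\ba(s_{i,k})\in\ba(s_{i+1,k})\hG^{+,0}$, and $\hG^{+,0}$ is closed. Letting $k\to-\infty$, and arguing symmetrically for $\bb$, we obtain
$$\omega_ia_i\in a_{i+1}\hG^{+,0},\qquad b_{i+1}\omega_i\in\hG^{-,0}b_i.$$
So both $b_ia_i$ and $b_{i+1}a_{i+1}$ lie in $\hG^{-,0}(b_{i+1}\omega_ia_i)\hG^{+,0}$. By (\ref{mult}), $\delta(b_ia_i)=0$ for every $i\in\Z$. The function $(b,a)\mapsto\delta(ba)$ is Lipschitz on $K^+\times K^-$, so (\ref{two}) and (\ref{cauchy}) yield
$$\delta(s_{i+n,i-n})\le C\rme^{-\lambda n}\,\delta(s_{i+n,i})\,\delta(s_{i,i-n}),\qquad i\in\Z,\ n\geq1.$$
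Consequently, the finite numbers $f(n)=\frac1n\sup_i\log\delta(s_{i+n,i})$ satisfy
$$f(2n)\le f(n)-\frac\lambda2+\frac{\log C}{2n}.$$
Hence $f(2^k)\to-\infty$, which contradicts $\delta\geq c$ on $\cl\SC$.
\end{proof}

We now turn to necessary conditions.

\begin{proposition}\label{nec}
If $\Per(F)$ is bounded for some neighborhood $F$ of $o$ in $G/G^0$, then the system is transversal and $\gamma\geq0$.
\end{proposition}

\begin{proof}
Under the zero control, points of $G^-o$ tend to $o$ in forward time and points of $G^+o$ do so in backward time. Hence
\begin{equation}\label{homo}
\mbox{every trajectory from }G^+o\mbox{ to }G^-o\mbox{ lies in }\Per(F).
\end{equation}
An element $s=azb\in\SC\cap\BC$ sends $b^{-1}o$ to $ao$. By (\ref{homo}) and (\ref{proper}), the factors $a$ and $b$ lie in fixed compact sets $Q^-\subset G^-$ and $Q^+\subset G^+$. Since $Q^-\hG^0Q^+$ is closed, $\SC\cap\BC$ is open and closed in $\SC$. Thus $\SC\subset\BC$ and $K^\pm$ are compact.

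Next let $s=azb$ and $s'=a'z'b'$ be in $\SC$. By (\ref{two}) and (\ref{homo}), the point $a\,\bb(b'a)^{-1}o=s\,\bb(s's)^{-1}o$ is in $\Per(F)$. So $\bb(b'a)$ stays in a compact set $Q\subset G^+$. As $\hG^{-,0}Q$ is closed, we get $K^+K^-\subset\hG^{-,0}Q\subset\BC$. By Lemma \ref{trans}, the system is transversal.

Choose $t_0>0$ with $\exp(-t_0X)(K^+)^{-1}o\subset\inner F$. Then choose a neighborhood $V$ of $e$ in $G^-$ with $\exp(-t_0X)(K^+)^{-1}Vo\subset F$. For $s=azb\in\SC$ and $v\in V$, the point $sb^{-1}vo=a(zvz^{-1})o$ is reachable from $F$ and belongs to $G^-o$, so it lies in $\Per(F)$. By (\ref{proper}), the sets $zVz^{-1}$ are uniformly bounded, that is, $\|\Ad(z)|_{\fg^-}\|\le C$. Symmetry and (\ref{middle}) give $\gamma\geq0$.
\end{proof}

In the last result of this section, one implication follows the pattern of the cone criterion for hyperbolicity. The other adapts Perron's idea \cite{P} of forcing an equation by a normalized solution.

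\begin{proposition}\label{stable}
We have $\gamma>0$ if and only if $\Per(\Sigma^\varepsilon_{G/G^0})$ is bounded for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
Assume that $\gamma>0$. By Propositions \ref{growth} and \ref{bound}, it is enough to show that $\Sigma_G^\varepsilon$ has a positive exponent for small $\varepsilon$. Let $\SC^\varepsilon$ be its semigroup. Choose a compact neighborhood $V$ of $K^-$ in $G^-$ with $K^+V\subset\BC$. For $s=azb\in\cl\SC$ and $v\in V$, the factors of $bv=\tilde a\tilde z\tilde b$ lie in fixed compact sets, and
$$sv=(a\,z\tilde az^{-1})(z\tilde z)\tilde b\in\BC.$$
By (\ref{middle}), for a large $T$ the compact set $(\cl\SC_T)V$ is contained in the open set
$$O=\bigl\{vq:\ v\in\inner V,\ q\in\hG^{+,0},\ \|A^+(q)^{-1}\|<1/2\bigr\}.$$
Solutions depend continuously on the control, uniformly on $[0,T]$. So for small $\varepsilon$ we have $\SC^\varepsilon_TV\subset O$, and $\SC^\varepsilon_{\le T}V$ lies in a compact subset of $\BC$.

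Write $s\in\SC^\varepsilon$ as $s=s'r_k\cdots r_1$, with $r_j\in\SC^\varepsilon_T$ and $s'\in\SC^\varepsilon_{\le T}$. Starting from $v_0=e$, decompose $r_jv_{j-1}=v_jq_j$ as in the definition of $O$. Then $s=(s'v_k)q_k\cdots q_1$, and (\ref{mult}) gives $\|A^+(s)^{-1}\|\le C2^{-k}$. By symmetry the same holds for $A^-$, so the exponent is positive.

Conversely, assume that $F=\Per(\Sigma^\varepsilon_{G/G^0})$ is bounded. It is a neighborhood of $o$ by Lemma \ref{full}, and it contains $\Per(F;\Sigma^\varepsilon_{G/G^0})$. By Proposition \ref{nec}, $\Sigma_G$ is transversal. Let $s(t)$, $0\le t\le T$, correspond to a control $Y(t)\in\Delta$, with $T\geq1$ and $s(T)=azb$. For $0\ne Z\in\fg^-$ define
$$Z(t)=\Ad(s(t)b^{-1})Z,\qquad r(t)=\varepsilon\int_0^t\frac{dt'}{|Z(t')|},\qquad q(t)=s(t)b^{-1}\exp(r(t)Z).$$
Then
$$\dot qq^{-1}=X+Y(t)+\varepsilon Z(t)/|Z(t)|.$$
So $q(t)o$ is a trajectory from $G^+o$ to $G^-o$ for a piecewise continuous control with values in $\Delta+B_\varepsilon$. Approximate this control uniformly by piecewise constant ones, keeping the initial point. The set of points that the drift carries into $\inner F$ is open and contains $G^-o$. Hence good approximations lie in $F$, and $q(t)o\in\cl F$.

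By (\ref{homo}), also $s(t)b^{-1}o\in F$. Thus $s(t)b^{-1}=gw$, with $g$ in a fixed compact set and $w\in\hG^0$. The point $g^{-1}q(t)o=\exp(r(t)\Ad(w)Z)o$ stays in a fixed compact set. By (\ref{proper}),
$$r(t)|Z(t)|\le C_0,\qquad0\le t\le T,$$
with $C_0$ independent of $Z$, $T$ and the control. This says that $\dot r\geq(\varepsilon/C_0)r$. Moreover, $r(1)\geq c/|Z|$, because $|Z(t)|\le C|Z|$ on $[0,1]$. Therefore
$$|\Ad(az)Z|=|Z(T)|\le C_0/r(T)\le C\rme^{-\varepsilon T/C_0}|Z|.$$
Since $a\in K^-$, symmetry and (\ref{middle}) give $\gamma>0$.
\end{proof}

\section{Reduction to the affine case}

We now fix the drift and a closed $\varphi$-invariant subgroup $L$, and we let the range vary. It is convenient to work in discrete time.

\begin{definition}
Let a closed subgroup $\Gamma\subset\hG$ act on a manifold $M$. For $\KC\subset\Gamma$, a \emph{$\KC$-path} is a sequence $x_0,\ldots,x_n$ with $x_{j+1}=k_jx_j$ and steps $k_j\in\KC$. We call $M$ \emph{confining} if, for all compact sets $\KC\subset\Gamma\cap\{\tau>0\}$ and $F\subset M$, the union of the $\KC$-paths with both ends in $F$ is bounded. For $M=G/L$ we always take $\Gamma=\hG$.
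\end{definition}

On $G/L$ it suffices to consider paths from $o$ to $o$. Indeed, if $F\subset Qo$ with $Q\subset G$ compact, we may add a first step in $Q\exp X$ and a last step in $(\exp X)Q^{-1}$.

\begin{lemma}\label{discrete}
If $\Per(\Sigma_{G/L})$ is bounded for every range, then $G/L$ is confining. If $G/L$ is confining, then $\Per(F)$ is bounded for every range and every bounded $F$.
\end{lemma}

\begin{proof}
The first claim holds because $\KC\subset\SC(B_\rho)$ for some $\rho$, by Lemma \ref{full}. For the second, prolong a trajectory from $F$ to $F$ by the zero control up to the next integer time. Its values at integer times form a $(\cl\SC_1)$-path with ends in the compact set $\exp([0,1]X)\cl F$. Its other points are obtained from these by elements of the bounded set $\SC_{\le1}$.
\end{proof}

Let $\fn$ be the nilradical of $\fg$ and $N$ the corresponding closed normal subgroup. Put
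$$\fn^0=\fn\cap\fg^0,\qquad\fm=\fn^0+(\fn\cap\fl),$$
and let $N^0$ be the connected subgroup with Lie algebra $\fn^0$. The next lemma uses a fixed point argument familiar from the theory of cocompact subgroups (compare \cite{GW}).

\begin{lemma}\label{norm}
If $G^0o$ is bounded, then $\fm$ is the normalizer of $\hl$ in $\fn$. In particular, $\fm$ is an $\Ad(\hL)$-invariant subalgebra.
\end{lemma}

\begin{proof}
For $x\in G/L$, let $\hl_x\subset\hg$ be the isotropy algebra and $\fm_x$ its normalizer in $\fn$. By homogeneity, $\dim\fm_x$ is constant. If $Z\in\fm_o$, then $\DC Z\in\fn\cap\fl$. As $\DC$ is invertible on $\fn/\fm$, we get $\fm_o\subset\fm$.

A connected unipotent group has a fixed point in every nonempty closed invariant subset of a real projective space. For a one-parameter group this holds because each orbit converges. The general case follows by induction along a chain of normal subgroups with one dimensional quotients. Apply this to $N^0$ and the compact set $\{\hl_x:x\in\cl(G^0o)\}$, using the Pl\"ucker embedding. We find $x\in\cl(G^0o)$ with $\fn^0\subset\fm_x$. So $\fm_x\supset\fn^0+E_x$, where $E_x=\fn\cap\hl_x$.

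The subspace $E_{go}=\Ad(g)(\fn\cap\fl)$ depends continuously on $go$. For $g\in G^0$ it is invariant under the projection $\pi^++\pi^-$, whose restriction to it has a rank independent of $g$. Both facts pass to $E_x$, since the rank of a projection is its trace. Hence $\dim(\fn^0+E_x)=\dim\fm$. It follows that $\dim\fm_o=\dim\fm_x\geq\dim\fm$, and so $\fm_o=\fm$.
\end{proof}

For the rest of this section we assume that $G^0o$ is bounded. By Lemma \ref{norm}, $\fn\cap\fl$ is an ideal of $\fm$, and the connected subgroup with Lie algebra $\fm$ is normalized by $\hL$. Its product with $L$ is $N^0L$. So
$$L'=\cl(N^0L)$$
is a closed $\varphi$-invariant subgroup, and $L'/L=\cl(N^0o)$ is compact. Since $L'$ normalizes $\hl$, the same lemma gives $\fn\cap\fl'=\fm$.

Let $\fn=\fn_1\supset\cdots\supset\fn_{k+1}=\{0\}$ be the lower central series, with connected subgroups $N_i$. Define
$$L_i=N_iL',\qquad W_i=\fn_i/\bigl(\fn_{i+1}+(\fn_i\cap\fm)\bigr).$$
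The spaces $W_i$ are the successive quotients of an $\hL$-invariant filtration of $\fn/\fm$, and $\DC$ has no imaginary eigenvalue on them. The group $N\widehat{L'}$ acts on $W_i$ through $\Ad$. We denote this representation by $\sigma$; it is trivial on $N$.

\begin{lemma}\label{tower}
Each $L_i$ is closed, with Lie algebra $\fn_i+\fl'$. In particular, $L_1=\cl(NL)$. The map $\iota(Z)=\exp(Z)L_{i+1}$ induces a diffeomorphism from $W_i$ onto $L_i/L_{i+1}$. In these coordinates $N_i$ acts by translations and $\hL_{i+1}$ acts by $\sigma$.
\end{lemma}

\begin{proof}
We use descending induction, starting from $L_{k+1}=L'$. Suppose that $H=L_{i+1}$ is closed, with Lie algebra $\fh=\fn_{i+1}+\fl'$. Then $W_i=\fn_i/(\fn_i\cap\fh)$. The group $N_{i+1}$ acts trivially on $G/H$, and $N_i/N_{i+1}$ is abelian. So $\iota:W_i\to G/H$ is a well defined immersion onto $N_io$, with the stated equivariance. If $Z\in\fn_i$ and $\exp Z\in H$, then $\Ad(\exp(-Z))X-X\in\fh$. This vector equals $\DC Z$ modulo $\fn_{i+1}$, so $Z$ vanishes in $W_i$. Thus $\iota$ is injective.

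Through $\iota$, the Lie algebra $\fn_i+\hat\fh$ acts on $W_i$ by affine vector fields, and $X$ acts as the invertible linear field $\DC$. Suppose that $\iota(w_n)\to o$. Choose $g_n\in L_i$ with $g_no=\iota(w_n)$ and $g_n\to e$. The affine field of $\Ad(g_n)X\in\fn_i+\hat\fh$ vanishes at $w_n$ and converges to $\DC$. Hence $w_n\to0$. By equivariance, $\iota$ is an embedding, so its image is locally closed. Then $L_i$ is a locally closed subgroup, and therefore closed. Its Lie algebra is found by counting dimensions.
\end{proof}

We next settle the affine case. The sufficiency part combines a classical trace argument for distal groups (compare \cite{CG}) with the triangular estimate of \cite[Lemma 3.4]{AD1}.

\begin{lemma}\label{affine}
The space $W_i$ is confining for $\hL_i$ if and only if $L$ is distal on $W_i$. In that case
\begin{equation}\label{sum}
W_i=\sigma(g)W_i^++W_i^-\quad\mbox{ for all }g\in\hL_i,
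\end{equation}
where $W_i^+$ and $W_i^-$ are the unstable and stable subspaces of $\DC$.
\end{lemma}

\begin{proof}
Put $H=L_{i+1}$. Since $\sigma(L)\subset\sigma(H)\subset\cl\sigma(L)$, the group $L$ is distal on $W_i$ if and only if $H$ is. Let $E$ be a composition factor of the $\hH$-module $W_i$. By Clifford's theorem, every normal subgroup of $\hH$ acts semisimply on $E$.

Assume that $W_i$ is confining. We claim that no $h\in\hH$ with $\tau(h)\ne0$ has an eigenvalue of modulus one. Otherwise we may assume that $\tau(h)>0$, and there is a $w$ such that the vectors $\sigma(h)^jw$ are bounded and bounded away from zero. The sequences
$$w_j=\min(j,n-j)\,\sigma(h)^jw,\qquad0\le j\le n,$$
are paths from $0$ to $0$ whose steps consist of $h$ followed by a bounded translation. Their union is unbounded, which proves the claim.

The identity component of $\hH$ acts semisimply on $E$, so the image of $\hat\fh$ in $\mathfrak{gl}(E)$ is reductive. As $[\hat\fh,\hat\fh]\subset\fh$, some $X_0\in X+\fh$ is mapped into the center of this image. Let $Y\in\fh$. By the claim, $X_0+rY$ has no imaginary eigenvalue on $E$ for any $r\in\R$. Since $X_0$ and $Y$ commute on $E$, all eigenvalues of $Y$ are imaginary. Hence all elements of $X+\fh$ induce the same decomposition of $E$ by real parts of eigenvalues. This decomposition is $\hH$-invariant, because $\Ad(\hH)$ preserves $X+\fh$. So the eigenvalues of $\DC$ on $E$ have a single real part, which is nonzero.

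Now let $h\in H$. The moduli of the eigenvalues of $\sigma(h)\rme^{t\DC}$ on $E$, listed in increasing order, are continuous in $t$. They all tend to $0$ at one end of $\R$ and to $\infty$ at the other. Each therefore equals $1$ for some $t$, and the claim forces $t=0$. So $H$ is distal.

Conversely, assume that $H$ is distal. The algebra spanned by $\sigma(H)$ in $\operatorname{End}(E)$ is semisimple, so its trace form is nondegenerate. Since $|\operatorname{tr}\sigma(hh')|\le\dim E$ for all $h,h'\in H$, the group $\sigma(H)$ has a compact closure $J\subset\mathrm{GL}(E)$. Put $\DC_0=\int_Jp\DC p^{-1}dp$, with normalized Haar measure. This operator commutes with $J$. Also $\DC-\DC_0\in d\sigma(\fh)$, because $\Ad(h)X-X\in\fh$ for $h\in H$. So $\DC_0$ commutes with $\sigma(\hH)$, and by irreducibility its eigenvalues have a single real part. The same is true of $\DC$, since $\DC-\DC_0$ has imaginary spectrum and commutes with $\DC_0$.

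Thus each composition factor is entirely stable or entirely unstable for $\DC$. As $\sigma(g)$ preserves a composition series, (\ref{sum}) follows by induction along that series. Moreover, $g\in\hL_i$ acts on $E$ by an element of $J\rme^{\tau(g)\DC}$. So for $\tau(g)\geq0$,
$$\|\sigma(g)|_E\|\le C\rme^{-c\tau(g)}\ \mbox{ if $E$ is stable},\qquad\|\sigma(g)^{-1}|_E\|\le C\rme^{-c\tau(g)}\ \mbox{ if $E$ is unstable}.$$

Consider a $\KC$-path with ends in a compact set, in coordinates that make $\sigma$ block lower triangular with irreducible diagonal blocks. Its first component satisfies $w_{j+1}=\sigma(k_j)|_Ew_j+v_j$ with $v_j$ uniformly bounded. Solve this recursion from the initial point if $E$ is stable, and from the final point if $E$ is unstable. Since $\tau$ has a positive minimum on $\KC$, a geometric series bounds $w_j$ uniformly. Each later component satisfies a recursion of the same form, in which $v_j$ is bounded in terms of the earlier components. By induction, $W_i$ is confining.
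\end{proof}

\begin{lemma}\label{step}
The space $G/L_{i+1}$ is confining if and only if both $G/L_i$ and $W_i$ are confining. The space $G/L_1$ is confining if and only if it is compact.
\end{lemma}

\begin{proof}
Assume that $G/L_i$ and $W_i$ are confining. Let $x_j$ be a $\KC$-path in $G/L_{i+1}$ with steps $k_j$ and ends in a compact set $F$. Its projection to $G/L_i$ has the form $g_jL_i$, with $g_j$ in a compact set $Q\subset G$ that depends only on $\KC$ and $F$. The points $g_j^{-1}x_j$ form a path in the closed fiber $\iota(W_i)$, with ends in $Q^{-1}F$ and steps
\begin{equation}\label{gauge}
g_{j+1}^{-1}k_jg_j\in\hL_i\cap Q^{-1}\KC Q.
\end{equation}
So they are uniformly bounded, and hence so are the $x_j$.

Conversely, assume that $G/L_{i+1}$ is confining. Then so is its closed subset $\iota(W_i)$, and (\ref{sum}) holds. Take a $\KC$-path from $o$ to $o$ in $G/L_i$. The product $g$ of its steps belongs to $\hL_i$. By (\ref{sum}), there are $w^\pm\in W_i^\pm$ with $g\,\iota(w^+)=\iota(w^-)$. So the path lifts to a path from $\iota(w^+)$ to $\iota(w^-)$. Adding enough steps $\exp X$ at both ends, we obtain a path with ends in the image of the unit ball of $W_i$. All such paths lie in one compact set, so $G/L_i$ is confining.

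We turn to $G/L_1$. Every derivation of $\fg$ maps the solvable radical into $\fn$. Hence $\fg/\fn$ is reductive and $\DC$ vanishes on its center, so
\begin{equation}\label{innerder}
\DC=\ad Y\ \mbox{ on }\fg/\fn\quad\mbox{ for some }Y\in\fg.
\end{equation}
Then $\DC Y\in\fn$, so we can take $Y\in\fg^0$. Put $\zeta=\exp(X-Y)$ and $y=\exp Y$. Since $N$ acts trivially on $G/L_1$, the action of $\zeta$ commutes with that of $\hG$, and $\zeta y$ fixes $o$. Let $U$ be a compact symmetric neighborhood of $e$ in $G$ containing $y^2$. Any $g\in G$ lies in some $U^n$. Then $gy^{2n}$ and $y^{2n}g^{-1}$ lie in $U^{2n}$, and
$$\zeta^{2n}(gy^{2n})\,o=go,\qquad\zeta^{2n}(y^{2n}g^{-1})\,go=o.$$
So every point lies on a $\zeta U$-path from $o$ to $o$. Thus $G/L_1$ is compact if it is confining. The converse is trivial.
\end{proof}

\section{The main results}

We begin with the criterion for a single system. Transversality and the exponent $\gamma$ are those of Definition \ref{gamma}.

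\begin{theorem}\label{A}
Let $\Sigma_G$ be a linear system on a connected Lie group $G$.
\begin{itemize}
\item[1.] If $\gamma>0$, the system is transversal. If it is transversal, $\Per(\Sigma_G)$ is bounded modulo $G^0$.
\item[2.] Suppose that $\Per(\Sigma_G)$ is a neighborhood of $e$. Then it is bounded modulo $G^0$ if and only if the system is transversal, and in this case $\gamma\geq0$.
\item[3.] We have $\gamma>0$ if and only if $\Per(\Sigma_G^\varepsilon)$ is bounded modulo $G^0$ for some $\varepsilon>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Item 1 follows from Propositions \ref{growth} and \ref{bound}, and item 3 is Proposition \ref{stable}. In item 2, the set $F=\Per(\Sigma_{G/G^0})$ is a neighborhood of $o$ with $\Per(F)\subset F$. If it is bounded, Proposition \ref{nec} applies. The converse is contained in item 1.
\end{proof}

The second theorem treats all ranges at once, on any homogeneous space.

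\begin{theorem}\label{B}
Let $\XC$ be a linear vector field on a connected Lie group $G$, and let $L$ be a closed $\varphi$-invariant subgroup. The set $\Per(\Sigma_{G/L})$ is bounded for every linear system with drift $\XC$ if and only if the following conditions hold:
\begin{itemize}
\item[(a)] the orbit $G^0o$ is bounded in $G/L$;
\item[(b)] $G/\cl(NL)$ is compact;
\item[(c)] $L$ is distal on $\fn/\bigl(\fn^0+(\fn\cap\fl)\bigr)$, on which it acts by (a) and Lemma \ref{norm}.
\end{itemize}
In that case $\Per(F)$ is bounded for every such system and every bounded $F\subset G/L$.
\end{theorem}

\begin{proof}
Condition (a) is necessary because $G^0o\subset\Per(\Sigma_{G/L})$, so we assume it. By Lemma \ref{discrete}, we must show that $G/L$ is confining if and only if (b) and (c) hold. The projection $G/L\to G/L'$ is proper and equivariant, and paths can be projected and lifted. So $G/L$ is confining if and only if $G/L'=G/L_{k+1}$ is. By Lemma \ref{step}, this means that $G/L_1$ is compact and that every $W_i$ is confining. By Lemmas \ref{tower} and \ref{affine}, these are conditions (b) and (c).
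\end{proof}

\begin{corollary}\label{distal}
The set $\Per(\Sigma_G)$ is bounded modulo $G^0$ for every linear system with drift $\XC$ if and only if $G^0$ is distal on $\fg/\fg^0$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{B} with $L=G^0$, for which (a) is trivial. Suppose that $G^0$ is distal on $\fg/\fg^0$. By (\ref{innerder}), an element of $G^0$ acts on $\fg/(\fn+\fg^0)$ as $\rme^{\DC}$. So this quotient is zero, $G=NG^0$, and (b) and (c) hold.

Conversely, assume (b) and (c). The central subgroup of $G/N$ is $NG^0/N$. It is closed, and it is cocompact by (b). By (\ref{proper}), the stable and unstable subalgebras of $\fg/\fn$ vanish. So $\fg/\fg^0=\fn/\fn^0$, and (c) is the required distality.
\end{proof}

\begin{remark}
A compact $G^0$ is distal, so Corollary \ref{distal} contains \cite[Theorem 4.1]{AD1}, which we have not used. The distality condition also holds for every drift on a nilpotent group. Whenever it holds, item 3 of Theorem \ref{A} gives $\gamma>0$ for all ranges.
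\end{remark}

On solvable groups the positivity of $\gamma$ is decided by finitely many linear inequalities. In this case $\hg$ is solvable, so $\ad\hg$ is triangular in some basis of $\fg\otimes\C$. Its diagonal entries $\chi:\hg\to\C$ are the \emph{roots}.

\begin{corollary}\label{solv}
Let $G$ be solvable, and put
$$\mu=\inf\bigl\{\operatorname{sgn}(\re\chi(X))\,\re\chi(X+Y):\ Y\in\Delta,\ \chi\mbox{ a root},\ \re\chi(X)\neq0\bigr\}.$$
Then $\gamma\le\mu$, and $\gamma>0$ if and only if $\mu>0$. Hence $\Per(\Sigma_G)$ is bounded modulo $G^0$ if $\mu>0$. If it is a neighborhood of $e$ and $\mu<0$, it is unbounded modulo $G^0$.
\end{corollary}

\begin{proof}
An invariant flag is graded, so the triangularizing basis can be chosen homogeneous. Then $A^\pm(\exp t(X+Y))$ is triangular, with diagonal entries $\rme^{\pm t\chi(X+Y)}$ for the roots with $\pm\re\chi(X)>0$. This gives $\gamma\le\mu$.

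Let $\mu>0$, and use the tower of Section 4 for $L=G^0$. Here $L_1=G$, because $\DC\fg\subset\fn$. Suppose that the $(\cl\SC_1)$-paths from $o$ to $o$ are uniformly bounded in $G/L_i$. Transfer such a path in $G/L_{i+1}$ to $W_i$ as in (\ref{gauge}). The linear action of $\hL_i$ on $W_i\otimes\C$ is triangular. Its diagonal entries are restrictions of characters of $\hG$ whose differentials are roots with $\re\chi(X)\ne0$. A product of $n$ consecutive steps (\ref{gauge}) telescopes to an element of $Q^{-1}(\cl\SC_n)Q$. On this set such a character has modulus at most $C\rme^{-\mu n}$ if $\re\chi(X)<0$, and at least $c\rme^{\mu n}$ if $\re\chi(X)>0$. The last paragraph of the proof of Lemma \ref{affine} now bounds the path. By induction, $\Per(\Sigma_{G/G^0})$ is bounded. The condition $\mu>0$ persists for $\Sigma_G^\varepsilon$ with $\varepsilon$ small, so $\gamma>0$ by Theorem \ref{A}.
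\end{proof}

\subsection{Control sets}

A \emph{control set} is a maximal set $\CC$ such that each $x\in\CC$ has a forward trajectory inside $\CC$ and satisfies $\CC\subset\cl(\SC x)$.

Suppose that $G$ has finite semisimple center in the sense of \cite{AD1}, and that the reachable set from $e$ is open. By \cite[Theorem 4.3]{AD1} and the discussion around it, there is a control set $\CC$ whose interior contains $e$, is dense in $\CC$, and equals $\Per(\Sigma_G)$. Theorem \ref{A} then says that $\CC$ is bounded modulo $G^0$ if and only if the system is transversal. The next consequence needs neither assumption, and it covers control sets with empty interior.

\begin{corollary}
Under conditions (a)--(c) of Theorem \ref{B}, every control set of every linear system on $G/L$ with drift $\XC$ is bounded.
\end{corollary}

\begin{proof}
Let $F$ be a bounded open neighborhood of a point $x\in\CC$, and let $y\in\CC\setminus\cl F$. Some element of $\SC_{>0}$ maps a neighborhood of $y$ into $F$, and $y\in\cl(\SC_{>0}x)$. So $y\in\cl\Per(F)$, which is compact by Theorem \ref{B}.
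\end{proof}

\subsection{Examples}

The first example computes the exact threshold on a simple group. The second shows that the blocks $A^\pm$ cannot decide the case $\gamma=0$.

\begin{example}\label{sl2}
Let $G=\mathrm{SL}(2,\R)$ and $\DC=\ad H$, where $H=\operatorname{diag}(1,-1)$. Take the single control vector $Y=E_{21}-E_{12}$ with $|u|\le\rho$. The central subgroup consists of the positive diagonal matrices. The vectors $Y$ and $\DC Y$ span $\fg/\fg^0$, so the linearization at $o\in G/G^0$ is controllable. Hence $\Per(\Sigma_G)$ is a neighborhood of $e$.

If $\dot g=(H+uY)g$ and $g(0)=I$, both blocks $A^\pm$ equal $g_{11}^2$. The ratio $r=g_{21}/g_{11}$ satisfies
$$\dot r=u(1+r^2)-2r,\qquad\dot g_{11}=(1-ur)g_{11}.$$
For $\rho\le1$ we get $\rho|r|\le1-\sqrt{1-\rho^2}$, and the control $u\equiv\rho$ approaches this bound. So $\gamma=2\sqrt{1-\rho^2}$. For $\rho>1$ the same control makes $g_{11}$ vanish, so $\gamma=-\infty$.

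For $\rho=1$ and $u\equiv1$ we have $g=I+t(H+Y)$. Its factors $\ba$ and $\bb$ tend to $I+E_{21}$ and $I-E_{12}$. Since $\delta((I-E_{12})(I+E_{21}))=0$, the system is not transversal. By Theorem \ref{A}, $\Per(\Sigma_G)$ is bounded modulo $G^0$ if and only if $\rho<1$.
\end{example}

\begin{example}\label{aff}
Let $G$ be the group of maps $x\mapsto px+q$ with $p>0$, and let $\varphi_t(p,q)=(p,\rme^{-t}q)$. Then $G^0$ is the group of dilations. On $G/G^0=\R$ consider
$$\dot x=(u_1-1)x+u_2,\qquad u\in\Omega\subset\R^2.$$
Here $\fg^+=0$ and $A^-(s(t))^{-1}=\exp\int_0^t(u_1-1)$, so $\gamma=1-\max_\Omega u_1$. For $\Omega=\{|u_1|+|u_2|\le1\}$ the interval $[-1,1]$ is forward invariant, and the central periodic points are bounded. For $\Omega=[-1,1]^2$ the controls $(1,\pm1)$ make every point central periodic. Both systems are locally controllable at $o$, have the same blocks, and have $\gamma=0$.

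If we keep only the control $u_1\in[-2,2]$, then $\gamma=-1$, although $o$ is the only central periodic point. So the hypothesis in item 2 of Theorem \ref{A} cannot be dropped.
\end{example}

\begin{remark}
None of the conditions in Theorem \ref{B} is redundant. Only (a) fails for $G=\R$, $\XC=0$ and $L=\{0\}$. With $L=G^0$, only (b) fails in Example \ref{sl2}, and only (c) fails in Example \ref{aff}.
\end{remark}

\end{document}
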